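\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,bm,a4wide,tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BbZ}{\mathbb{Z}}
\newcommand{\dimh}{\mathrm{dim}_{\tt H}}
\renewcommand{\t}{{\bm t}}
\numberwithin{equation}{section}

\begin{document}

\title[Convex traps via recurrence]{Convex traps for the baker's map via recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Clark, Hare and Sidorov on convex
traps for the baker's map: no interior hole is a dimension trap, whereas two
explicit quadrilaterals and the Thue--Morse hexagon are. We also recover their
cycle traps and their results on the criticality of these polygons.

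The idea is to describe only the recurrent orbits which avoid the hole. For the
quadrilaterals all such orbits are periodic, and for the hexagon each is either
periodic or lies in the Thue--Morse subshift. In both cases this follows from
one inequality between the past and the future of a point.
\end{abstract}

\maketitle

\section{Convex traps for the baker's map: recap}\label{sec:recap}

The study of maps with holes goes back to Pianigiani and Yorke \cite{PY}. One of
its basic questions is how large the set of orbits missing the hole can be.
Glendinning and Sidorov \cite{GS15} answered it for the doubling map with an
interval removed. Clark, Hare and Sidorov \cite{CHS} then took it up for the
baker's map on $X=[0,1]^2$,
\[
B(x,y)=\begin{cases}
(2x,\frac y2) & \text{if } x<\frac12,\\
(2x-1,\frac{y+1}2) & \text{if } x\ge\frac12.
\end{cases}
\]
For an open set $H\subset X$, let $\J(H)$ be the union of all two-sided orbits
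of $B$ which miss $H$. One calls $H$ a {\em dimension trap} if $\dimh\J(H)=0$,
and a {\em cycle trap} if every cycle meets $\overline H$. The fixed points
$(0,0)$ and $(1,1)$ are not counted as cycles.

To introduce the holes from \cite{CHS}, we need some notation. We write $.w$ for
the number with binary digits $w$. Let $\rho$ be the substitution
$0\mapsto01$, $1\mapsto10$. Its two fixed points are the Thue--Morse word
$0110\,1001\,1001\,0110\ldots$ and its complement; neither is eventually periodic
(see \cite{AS}). Put
\[
\t=.0110\,1001\ldots,\qquad \t_k=.(\rho^k(0))^\infty,
\]
so that $\t_1=\frac13$, $\t_2=\frac25$ and $\t_k\uparrow\t$. The holes are the
open quadrilaterals $\Delta,\Delta',\Delta''$ with three common vertices
$(0,\frac12)$, $(0,1)$, $(\frac12,1)$ and with the fourth vertex
\[
\left(\tfrac13,\tfrac23\right),\qquad
\left(\tfrac5{24},\tfrac23\right),\qquad
\left(\tfrac13,\tfrac{19}{24}\right)
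\]
respectively, and the polygons
\[
P_k=\{(x,y): 2x-1<y<2x,\ \ 2-4x<y<3-4x,\ \ \t_k<x<1-\t_k\}
\]
for $1\le k\le\infty$, where $\t_\infty=\t$. See Figure~\ref{fig:holes}. Note that
$\Delta',\Delta''\subset\Delta$ and $P_\infty\subset P_k$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=4.2]
\draw (0,0) rectangle (1,1);
\filldraw[fill=gray!35] (0,.5)--(0,1)--(.5,1)--(.3333,.7917)--cycle;
\draw[dashed] (0,.5)--(.3333,.6667)--(.5,1);
\begin{scope}[shift={(1.3,0)}]
\draw (0,0) rectangle (1,1);
\filldraw[fill=gray!35] (.5,0)--(.5875,.1751)--(.5875,.6498)--(.5,1)
  --(.4125,.8249)--(.4125,.3502)--cycle;
\draw[dashed] (.5,0)--(.6667,.3333)--(.5,1)--(.3333,.6667)--cycle;
\end{scope}
\end{tikzpicture}
\caption{Left: $\Delta''$ inside $\Delta$. Right: $P_\infty$ inside $P_1$.}
\label{fig:holes}
\end{figure}

The following statement collects the theorem on interior holes from \cite{CHS}
and the trap theorems of its two main sections.\footnote{In the arXiv version,
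(1) is Theorem~2.5; (2) is Theorems~3.4, 3.7, 4.10 and Proposition~4.9; for (3)
see Corollaries~3.3, 4.2 and 4.7; (4) is Theorem~3.5 and Proposition~4.11.}

\begin{thm}[\cite{CHS}]\label{thm:main}\
\begin{enumerate}
\item If $\overline H\subset(0,1)^2$, then $\dimh\J(H)>0$.
\item The polygons $\Delta'$, $\Delta''$ and $P_\infty$ are dimension traps.
Hence so are $\Delta$ and all the $P_k$.
\item Both $\Delta$ and $P_1$ are cycle traps. More generally, at most $k-1$
cycles miss $\overline{P_k}$.
\item A convex dimension trap $H\subset\Delta$ contains $\Delta'$ or $\Delta''$.
The closure of a dimension trap $H\subset P_\infty$ contains all four points of
$\{\t,1-\t\}^2$.
\end{enumerate}
\end{thm}

Most of the work lies in (2). The proof in \cite{CHS} follows all the surviving
orbits, transient ones included, through long lists of forbidden words, and then
counts them with the Hardy--Ramanujan formula. It treats $\Delta$, $\Delta''$ and
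$\Delta'$ separately, and it reaches $P_\infty$ by way of $P_1$, $P_2$ and the
general $P_k$. Hare and Sidorov \cite{HS} later extended (1) to other systems,
but we know of no other proof of (2).

The aim of this note is to show that the transient orbits can be ignored, and
that once they are, the lists, the partition counts and the intermediate
polygons are no longer needed. We use no result of \cite{CHS}. The ideas which we
do borrow are credited as they appear. The computer-assisted bound $0.11802$ on
the area of a convex dimension trap \cite[Theorem~6.2]{CHS} is a separate result,
and we do not reprove it.

\section{Recurrent survivors: preliminaries}\label{sec:prelim}

Let $\sigma$ be the left shift on $\{0,1\}^\BbZ$. For
$u=\ldots u_{-1}u_0\cdot u_1u_2\ldots$ put
\[
\pi(u)=(.u_1u_2\ldots,\ .u_0u_{-1}\ldots).
\]
Every two-sided orbit of $B$ has the form $(\pi(\sigma^nu))_{n\in\BbZ}$, where
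$u$ records the branches of $B$ that are used. Conversely, each $u$ which is not
constant on a half-line gives an orbit in this way.

\begin{defn}
We call $u$ a {\em survivor} for $H$ if $\pi(\sigma^nu)\notin H$ for all
$n\in\BbZ$. A two-sided sequence is {\em recurrent} if each of its factors occurs
in every left and every right half-line.
\end{defn}

We will often use the following immediate consequences of recurrence. A word
which is absent from a half-line is absent altogether. A recurrent sequence
which is periodic on a half-line is periodic. A monotone recurrent sequence of
numbers is constant. Finally, if $u$ is recurrent and non-constant, then its
{\em runs} (maximal blocks of equal letters) are finite, and their lengths form
a recurrent sequence.

Let $\M$ be the Thue--Morse subshift, that is, the set of those $u$ which for
every $k$ are concatenations of $\rho^k(0)$ and $\rho^k(1)$. (The origin may lie
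anywhere in a concatenation.) A factor of length $2^k$ lies within two
consecutive blocks, so there are at most $4\cdot2^k$ such factors, and $\M$ has
zero entropy. Since the Thue--Morse word is not periodic, no element of $\M$ is.

Our first lemma is an instance of the standard principle that entropy is carried
by the recurrent points.

\begin{lemma}\label{lem:rec}
If every recurrent survivor for an open set $H$ is periodic or lies in $\M$,
then $H$ is a dimension trap.
\end{lemma}

\begin{proof}
The survivors form a subshift $Y$, and $\J(H)\subset\pi(Y)$. If $Y$ has $N_n$
factors of length $n$, then $\pi(Y)$ is covered by $N_{2n}$ squares of side
$2^{-n}$. So it suffices to show that the entropy $\lim\frac1n\log N_n$ is zero.

By the variational principle, the entropy of a subshift is the supremum of the
entropies of its ergodic measures \cite[Corollary~8.6.1]{W}. For such a measure
on $Y$, almost every sequence is recurrent, by the Poincar\'e recurrence theorem.
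The measure is therefore carried by one periodic orbit or by $\M$, and has zero
entropy.
\end{proof}

In the other direction we follow \cite{CHS} and test a hole against the Cantor
set generated by two words.

\begin{lemma}\label{lem:two}
Let $V\ne W$ be words of the same length $L$, each containing both letters. Then
every dimension trap $H$ contains $\pi(u)$ for some concatenation $u$ of $V$s
and $W$s.
\end{lemma}

\begin{proof}
Otherwise $\J(H)$ contains all these points. Its projection to the $x$-axis then
contains all the numbers whose digits in base $2^L$ are $V$ or $W$, and this set
has dimension $1/L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
Take $V=0^{2n}01$ and $W=0^{2n}10$. In a concatenation $u$, any $2n$ consecutive
letters include at most one $1$, so one coordinate of $\pi(u)$ is at most
$2^{-n}$. For large $n$ no such point lies in $H$.
\end{proof}

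It remains to find the recurrent survivors. We do this for $\Delta''$ in
Section~\ref{sec:quad} and for $P_\infty$ in Section~\ref{sec:hex}. In each case
the answer gives both (2) and (3), after which (4) comes from
Lemma~\ref{lem:two}.

\section{Traps in the upper left quadrant}\label{sec:quad}

\subsection{Dimension traps and a cycle trap}

Suppose that $u$ is recurrent and non-constant. At an occurrence of $10$, write
it as $\ldots s_2s_1\,1\cdot0\,r_1r_2\ldots$ and put $s=.s_1s_2\ldots$ and
$r=.r_1r_2\ldots$ The corresponding point is
$(x,y)=(\frac r2,\frac{1+s}2)$, and it has $x>0$ and $y<1$. The two lower sides of
$\Delta''$ lie on the lines $y=\frac12+\frac78x$ and $y=\frac38+\frac54x$. Hence,
if $u$ is a survivor for $\Delta''$, then at every $10$ we have
\begin{equation}\label{eq:quad}
s\le\max\left\{\frac{7r}8,\ \frac{5r-1}4\right\}.
\end{equation}
The first term gives the maximum for $r\le\frac23$, and the second for
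$r\ge\frac23$.

Let $u^*$ be $u$ reversed and complemented, that is, $u^*_n=1-u_{1-n}$. This
operation preserves recurrence and replaces $(s,r)$ with $(1-r,1-s)$. On $X$ it
acts as $(x,y)\mapsto(1-y,1-x)$, which preserves $\Delta$ and exchanges $\Delta'$
and $\Delta''$.

\begin{prop}\label{prop:quad}
Every non-constant recurrent survivor $u$ for $\Delta''$ is a shift of
$(10^n)^\infty$ or $(01^n)^\infty$ for some $n\ge1$.
\end{prop}

\begin{proof}
{\bf Step 1: $u$ does not contain both $00$ and $11$.}
Otherwise $u$ contains a {\em descent}, by which we mean a factor $1(10)^k0$ with
$k\ge1$. At the last $10$ of a descent $D$ we have
$s=.(01)^{k-1}1\ldots>\frac13$ and $r=.0\ldots$ By \eqref{eq:quad},
$r>\frac8{21}>\frac38$, so $r=.011\ldots$ Thus, $D$ is followed immediately by
$11$, and the next $00$ is the end of another descent $D'$.

At the first $10$ of $D'$ we have $r'=.(10)^{k'-1}0\ldots<\frac23$. Hence
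$s'<\frac7{12}$, by \eqref{eq:quad}. Since $s'$ begins with $1$ and
$\frac7{12}<\frac58$, it begins with $100$. So $D'$ is immediately preceded by
$00$, which can only be the end of $D$. But then
$s'=.1001s_1s_2\ldots=\frac{9+s}{16}>\frac7{12}$, a contradiction.

\medskip\noindent
{\bf Step 2: the gaps are constant.}
If $u$ has no $11$, then $r\le\frac23$ and $s\le\frac78r$ at every $10$. If $u$ has
no $00$, then $r\ge\frac23$ and $1-r\le\frac45(1-s)\le\frac78(1-s)$ at every $10$.
Replacing $u$ with $u^*$ in the latter case, we may assume that
\[
u=\ldots10^{a_i}10^{a_{i+1}}1\ldots,\qquad a_i\ge1,
\]
and that $s\le\frac78r$ throughout. By recurrence, it suffices to show that there
is no {\em rise} $a_i<a_{i+1}$.

At a rise put $f=.0^{a_{i+2}}10^{a_{i+3}}1\ldots$ and
$g=.0^{a_{i-1}}10^{a_{i-2}}1\ldots$; both lie in $(0,\frac13]$. The inequality
$s\le\frac78r$ reads $2^{a_{i+1}-a_i-1}(1+g)\le\frac78(1+f)$, whence
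\begin{equation}\label{eq:rise}
a_{i+1}=a_i+1\qquad\text{and}\qquad 7f\ge1+8g.
\end{equation}
In particular, $f>\frac17=.(001)^\infty$, so $a_{i+2},a_{i+3},\ldots$ starts with
some $2$s (possibly none) followed by a $1$. Thus, if there is a rise, then the
value $1$ occurs, and each time the sequence leaves $1$ it goes to $2$ and stays
there until it returns to $1$. By recurrence, all the $a_j$ are $1$ or $2$.

Now $g\ge\frac17$, and \eqref{eq:rise} gives
$f\ge\frac{15}{49}>\frac7{24}=.01001(01)^\infty$. This forces
$a_{i+2}=a_{i+3}=1$. At the next rise we therefore have $g>\frac14$, and so
$f>\frac37$, which is impossible.
\end{proof}

\begin{cor}
The polygons $\Delta'$ and $\Delta''$ are dimension traps, and $\Delta$ is a
cycle trap.
\end{cor}

\begin{proof}
All recurrent survivors for $\Delta''$ are periodic. Applying $u\mapsto u^*$, we
get the same for $\Delta'$, and Lemma~\ref{lem:rec} gives the first claim.

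A cycle which misses $\overline\Delta$ also misses $\Delta''$, so it is
$(10^n)^\infty$ or $(01^n)^\infty$. The former passes through
$(x,\frac{1+x}2)\in\partial\Delta$, where $x=.(0^n1)^\infty\le\frac13$. The latter
meets $\partial\Delta$ by symmetry.
\end{proof}

\subsection{Criticality}

The argument here is essentially that of \cite[Theorem~3.5]{CHS}.

\begin{prop}
A convex dimension trap $H\subset\Delta$ contains $\Delta'$ or $\Delta''$.
\end{prop}

\begin{proof}
If $\pi(u)\in H$, then $u_0u_1=10$. Apply Lemma~\ref{lem:two} to the pairs
\[
\{0^n01,\ 0^n10\},\qquad\{1^n01,\ 1^n10\},\qquad\{0^{n+1}1^n,\ 0^n1^{n+1}\}
\]
and let $n\to\infty$. We find that $\overline H$ contains $(0,\frac12)$,
$(\frac12,1)$ and $(0,1)$, and hence also $(0,\frac23)$ and $(\frac13,1)$.

In the same way, the pair $\{(01)^n0011,\ (01)^n0101\}$ gives a point
$\pi(u)\in\overline H$ such that $u_0u_1=10$ and $u$ is either alternating or a
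shift of $\ldots0101\,0011\,0101\ldots$ Such a point lies in
$[\frac5{24},\frac13]\times\{\frac23\}$ or in
$\{\frac13\}\times[\frac23,\frac{19}{24}]$. By convexity, $\overline H$ contains the
fourth vertex of $\Delta'$ or of $\Delta''$. To finish, note that an open convex
set is the interior of its closure.
\end{proof}

\section{Traps around the centre of the square}\label{sec:hex}

\subsection{Dimension traps and cycle traps}

Call a one-sided sequence $w$ {\em safe} if $.w\notin(\t,1-\t)$. The substitution
$\rho$ is strictly increasing in the lexicographic order and fixes the
expansions of $\t$ and $1-\t$. Therefore,
\begin{equation}\label{eq:safe}
w\text{ is safe}\iff\rho(w)\text{ is safe}.
\end{equation}
If all the tails $u_nu_{n+1}\ldots$ of $u$ are safe, then the problem is
one-dimensional and its solution is classical (see \cite{AC,GS01}). We include
the usual desubstitution argument.

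\begin{lemma}\label{lem:TM}
Let $u$ be recurrent and non-constant, with all tails safe. Then either
$u\in\M$ or $u$ is a shift of $(\rho^k(0))^\infty$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Suppose $u$ is a shift of $\rho^k(v)$, as is the case for $k=0$. If $v$ is
constant on a left half-line, then recurrence gives the second alternative.

Otherwise we note that all the tails of $v$ are safe, by \eqref{eq:safe}. Since
$\t=.0110100\ldots$, none of $0111$, $011011$, $0110101$ occurs in $v$. So $v$ has
no $111$, and each $11$ is followed by $00$ or $0100$. The same holds with the
letters exchanged. Thus, all occurrences of $00$ and $11$ start at positions of
the same parity, and $v$ is a concatenation of $01$s and $10$s. Hence $u$ is a
shift of $\rho^{k+1}(v')$ for some $v'$. If this goes on forever, then $u\in\M$.
\end{proof}

Now let $u$ be a non-constant recurrent survivor for $P_\infty$, and let
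$(a_i)_{i\in\BbZ}$ be the lengths of its runs. For positive integers
$b_1,b_2,\dots$ put
\begin{equation}\label{eq:bracket}
[b_1,b_2,\dots]:=.0^{b_1}1^{b_2}0^{b_3}\ldots
=2^{-b_1}(1-[b_2,b_3,\dots])\in(2^{-b_1-1},2^{-b_1}).
\end{equation}
These numbers are ordered like continued fractions: at the first place where two
of them differ, the larger entry gives the smaller number if the place is odd,
and the larger number if it is even. Put
\[
F_i=[a_i,a_{i+1},\dots],\qquad G_i=[a_i,a_{i-1},\dots],\qquad
\theta=1-2\t=[2,1,1,2,2,2,\dots].
\]

Place the origin just before the last letter of run $i-1$. If run $i$ consists
of $0$s, then the corresponding point is $(\frac{1+F_i}2,\,1-2G_{i-1})$. Otherwise
it is the image of this point under $(x,y)\mapsto(1-x,1-y)$, which preserves
$P_\infty$. By the definition of $P_\infty$, survival means that
\[
F_i\ge\min\{G_{i-1},\ 1-2G_{i-1},\ \theta\},
\]
and in the case of equality the point lies on $\partial P_\infty$. If
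$a_{i-1}\ge2$, then $1-2G_{i-1}>\theta$, and we put $i^-=i-1$. If $a_{i-1}=1$, then
$G_{i-1}>\theta$ and $1-2G_{i-1}=G_{i-2}$, and we put $i^-=i-2$. Call the index $i$
{\em unsafe} if $F_i<\theta$. All that we need to know about the hexagon is that
\begin{equation}\label{eq:hex}
G_{i^-}\le F_i\qquad\text{for every unsafe } i.
\end{equation}
An unsafe tail begins with $01$ or $10$, so the unsafe tails correspond exactly
to the unsafe indices.

Steps 1 and 3 below are modelled on the treatment of cycles in
\cite[Corollary~4.2 and Proposition~4.4]{CHS}, with \eqref{eq:hex} in place of
the tables of forbidden words. Step~2 is what lets us go to $P_\infty$ directly.

\begin{prop}\label{prop:hex}
If $u$ has an unsafe tail, then $u$ is periodic and its orbit meets
$\partial P_\infty$.
\end{prop}

\begin{proof}
The inequality $F_i<\theta$ is witnessed by a finite factor, so there are unsafe
indices in every half-line.

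\medskip\noindent
{\bf Step 1: all the $a_i$ lie in $\{1,n\}$ for some $n\ge2$.}
If $a_i\ge3$, then $i$ is unsafe, and \eqref{eq:hex} gives $a_{i^-}\ge a_i$.
Iterating, we see that every term to the left of $a_i$ is either $1$ or at least
$a_i$. By recurrence, this holds for all the terms. So two different values
greater than $1$ cannot both occur.

\medskip\noindent
{\bf Step 2: if $(a_i,a_{i+1})=(n,1)$, then $i$ is unsafe, and $a_i$ is preceded
by $1,n$ or by $1,n,1$.}
We have $[n,1,\dots]<[n,n,\dots]<[1,\dots]$. So if such an $i$ is unsafe, then
\eqref{eq:hex} forces $G_{i^-}=[n,1,\dots]$, which is the second assertion.

Suppose that such an $i$ is safe. Then $n=2$, and comparing $F_i$ with $\theta$ we
see that $a_i,a_{i+1},\dots$ begins with $2,1,1,2,1$ or with $2,1,1,2,2,2$. The next
occurrence of $2,1$ is thus preceded by $1,1$ or by $2,2$, so it is safe as well,
by the previous paragraph. By induction, all later occurrences of $2,1$ are safe.
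But for $n=2$ every unsafe index starts an occurrence of $2,1$. Hence there are no
unsafe indices to the right of $i$, a contradiction.

\medskip\noindent
{\bf Step 3: periodicity.}
Assume that $(a_i)$ is not the constant sequence $n^\infty$. By Step~2, each
maximal block of $n$s is either a pair, or a single $n$ preceded by $1,n,1$. If a
single $n$ occurs, then $(a_i)$ equals $(n,1)^\infty$ on a left half-line, and
hence everywhere. Otherwise
\[
(a_i)=\dots,n,n,1^{k_j},n,n,1^{k_{j+1}},n,n,\dots
\]
Applying \eqref{eq:hex} at the second $n$ of a pair, we get
$[1^{k_j},n,\dots]\ge[1^{k_{j+1}},n,\dots]$. By \eqref{eq:bracket},
\[
[1^k,n,\dots]=\tfrac13-c\left(-\tfrac12\right)^k,\qquad\text{where }
c=\tfrac13-[n,\dots]\in\left(\tfrac1{12},\tfrac13\right).
\]
Two distinct powers of $-\frac12$ have opposite signs or differ by a factor of at
least $4$, so it follows that $(-\frac12)^{k_j}\le(-\frac12)^{k_{j+1}}$ for all $j$.
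By recurrence, $k_j$ is constant.

Thus, $(a_i)$ is $n^\infty$, $(n,1)^\infty$ or $(n,n,1^k)^\infty$. Choose an unsafe
index $i$, taking the second $n$ of a pair in the last case. Then $G_{i^-}=F_i$,
so the orbit meets $\partial P_\infty$.
\end{proof}

\begin{cor}
The hexagon $P_\infty$ is a dimension trap. At most $k-1$ cycles miss
$\overline{P_k}$; in particular, $P_1$ is a cycle trap.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:TM} and Proposition~\ref{prop:hex}, every recurrent survivor
for $P_\infty$ is periodic or lies in $\M$, so Lemma~\ref{lem:rec} applies.

The same two results show that a cycle missing $\overline{P_k}$ must be
$(\rho^j(0))^\infty$ for some $j\ge1$. The reversal of $\rho^j(0)$ is $\rho^j(0)$
for even $j$ and $\rho^j(1)$ for odd $j$. So this cycle passes through
$(\t_j,\t_j)$ with $\t_j\ge\frac25$, or through $(\t_j,1-\t_j)$ with
$\t_j\ge\frac13$. If $j\ge k$, then this point lies in $\overline{P_k}$. Hence $j<k$.
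\end{proof}

\subsection{Criticality}

The next claim completes the proof of Theorem~\ref{thm:main}.

\begin{prop}
If $H\subset P_\infty$ is a dimension trap, then
$\{\t,1-\t\}^2\subset\overline H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:two}, $H$ contains $\pi(u)$, where $u$ is a shift of
$\rho^k(v)$ and $v$ is a concatenation of the words $0001$ and $0010$. Since
$H\subset P_\infty$, the tail $u_1u_2\ldots$ is unsafe.

A tail which starts strictly inside a block $\rho^k(v_i)$ has the form
$\rho^j(0\rho(w))$ or $\rho^j(1\rho(w))$ with $j<k$. It is safe by
\eqref{eq:safe}, because $.0\rho(w)\le\frac13$ and $.1\rho(w)\ge\frac23$. A tail
which starts at a block $\rho^k(0)$ is also safe, because the corresponding tail
of $v$ begins with $00$ or $0100$. Consequently,
$u=\ldots\rho^k(0)\cdot\rho^k(1)\ldots$

Letting $k\to\infty$ through even and through odd values, we obtain
$(1-\t,\t)\in\overline H$ and $(1-\t,1-\t)\in\overline H$. Exchanging $0$ and $1$
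gives the other two points.
\end{proof}

\section{Final remarks and open problems}

Our argument says nothing about the transient survivors. For these, as well as
for small non-convex traps and for asymmetric holes, we refer the reader to
\cite{CHS}. We close with two questions.

\begin{enumerate}
\item By \cite[Section~6]{CHS}, the infimum of the areas of convex dimension
traps lies between $0.11802$ and $0.12911$, the upper bound coming from
$P_\infty$. Can the lower bound be proved without a computer search?
\item The proof of Proposition~\ref{prop:hex} uses \eqref{eq:hex} only to exclude
a few patterns and to order the $k_j$. What is the smallest area of a convex hole
for which these conclusions persist?
\end{enumerate}

\end{document}
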